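\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{xcolor}
\usepackage[colorlinks,allcolors=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\numberwithin{equation}{section}
\title[An elementary logarithmic saving for sum-free subsets]
{An elementary proof of the logarithmic saving for sum-free subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang showed that, for large \(n\), some \(n\)-element subset of
\(\{1,\dots,n^2\}\) has no sum-free subset with more than
\(n/3+O(n/\log n)\) elements. We give a short elementary proof.
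One extremal argument with Dyson's transform replaces the structure
theory of dense sum-free sets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Call \(S\subseteq\Z\) \emph{sum-free} if \(S+S\) is disjoint from
\(S\), and write \(\alpha(A)\) for the maximum size of a sum-free
subset of a finite set \(A\). Every set of \(n\) positive integers has
\(\alpha(A)\ge n/3\), by an averaging argument of Erd\H{o}s
\cite{erdos}, and Bedert \cite{bedert} raised this to
\(n/3+c\log\log n\). Eberhard, Green and Manners \cite{egm} showed with
the arithmetic regularity lemma that the constant \(1/3\) is optimal.
Eberhard \cite{eberhard} found another proof, based on a theorem of
{\L}uczak and Schoen. We reprove the following quantitative
form, due to Zhang \cite[Theorem~1.1]{zhang}.

\begin{theorem}\label{thm:main}
For some absolute constant \(C\) and every sufficiently large integer
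\(n\), there exists \(A\subseteq\{1,\dots,n^2\}\) such that
\[
 |A|=n\qquad\text{and}\qquad \alpha(A)\le\frac n3+\frac{Cn}{\log n}.
\]
\end{theorem}

Zhang's proof models a dense, nearly sum-free set by a circle rotation.
It uses Croot--Sisask sampling, theorems of Kneser, Grynkiewicz,
Griesmer and Christ--Shao, a discrepancy inequality, and hypergraph
containers. Han and Zhong \cite{han-zhong} have since obtained power
bounds in both directions, including the error term \(O(n^{64/65})\)
in Theorem~\ref{thm:main}. They also find a rotation, using a limit in
a compact group, Kneser's inequality and the equality cases of the
Riesz--Sobolev inequality. Their construction then uses containers and
the arithmetic removal lemma.

The proof below needs no rotation and none of these theorems. It does
not recover the power saving. It quotes only Chebyshev's bound for
\(\lcm(1,\dots,H)\) and Hoeffding's inequality.

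\subsection*{Outline of the proof}
The overall plan is Zhang's, which builds on the weights of
\cite{egm}. A nearly sum-free set that contains a small and highly
divisible integer \(t\) has density at most about \(1/3\)
(Proposition~\ref{prop:density}). In Section~\ref{sec:reduction} we
deduce that it has mass at most about \(1/3\) under a weight on nested
progressions, and we sample \(A\) from that weight.

The new part is the proof of the density bound. Suppose that \(t\) is
a rare difference of a set \(B\). Starting from \(X=Y=B\), we use
reflections to move points from \(X\) to \(Y\) without creating new
differences \(y-x\). If this process stops while \(X\) is dense, then
\(X\) has a short popular difference \(q\), which divides \(t\). A
mirror image of \(X\) can then slide inside \(Y\) in steps of \(q\),
and this makes \(t\) popular. So \(X\) ends up sparse and \(|Y|\) is
close to \(2|B|\) (Section~\ref{sec:reflect}). In
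Section~\ref{sec:density} we take \(B\) to be a suitable piece of the
given set and fit a third copy of its mass into the complement of
\(Y\).

\section{From a density bound to the construction}\label{sec:reduction}

All intervals consist of integers. Put \([N]=\{1,\dots,N\}\), with
\([0]=\varnothing\), and \(Q(H)=\lcm(1,\dots,H)\). Chebyshev's bound
\cite[Theorem~414]{hardy-wright} states that \(\log Q(H)\le c_0H\) for
an absolute constant \(c_0>0\). For finite \(X,Y\subseteq\Z\) let
\[
 r_{Y,X}(t)=|\{(y,x)\in Y\times X:y-x=t\}|,\qquad r_X=r_{X,X}.
\]
We call a finite set \(A\) of positive integers
\emph{\(\tau\)-almost sum-free} if \(r_A(a)\le\tau\) for every
\(a\in A\).

\begin{proposition}\label{prop:density}
Let \(H\) and \(N\) be positive integers with \(H\mid N\), and let
\(A\subseteq[N]\) be \(N/(4H^4)\)-almost sum-free. If some multiple of
\(Q(H)\) lies in \(A\cap[N/H]\), then
\[
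 \frac{|A|}{N}\le\frac13+\frac4H .
\]
\end{proposition}

This takes the place of \cite[Proposition~2.1]{zhang}. A similar
pointwise hypothesis on \(r_A\) appears in
\cite[Section~4]{han-zhong}. We prove the proposition in
Sections~\ref{sec:reflect} and~\ref{sec:density}, after deriving the
theorem from it.

\subsection{Weights on nested progressions}

We write down the weight in closed form. The ratio \(2/3\) comes from
Eberhard's recursion \cite[Section~5]{eberhard}, and the idea of
varying the accuracy geometrically from \cite[Lemma~2.2]{zhang}. For a
function \(p\) and a set \(V\), write \(p(V)=\sum_{x\in V}p(x)\).

\begin{lemma}\label{lem:weights}
Let \(m,n\) be positive integers and \(\epsilon=(3/4)^m\). There are
an integer \(N\) with \(n\le N\le n\exp(16c_0/\epsilon)\) and a
function \(p:[N]\to\{s\in\mathbb R:0\le s\le1\}\) such that
\(p([N])\ge(1-\epsilon)n\), while
\[
 p(V)\le(1/3+12\epsilon)n
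\]
for every \((\epsilon^4n/64)\)-almost sum-free set \(V\subseteq[N]\).
\end{lemma}

\begin{proof}
For \(0\le j<m\) put \(H_j=\lceil(4/3)^{m-j}\rceil\) and
\(Q_j=Q(H_j)\). Then \(H_j\le2/\epsilon\) and
\(\sum_jH_j\le8/\epsilon\). For \(0\le j\le m\) put
\[
 d_j=\prod_{i<j}Q_i,\qquad N_j=n\prod_{j\le i<m}Q_i^2,\qquad
 P_j=\{d_jx:x\in[N_j]\},\qquad w_j=\frac13\Big(\frac23\Big)^j.
\]
Take \(N=N_0\), which has the stated size by Chebyshev's bound. The
elements of \(P_{j+1}\) are the numbers \(d_jx\) with \(x\) a positive
multiple of \(Q_j\) and \(x\le N_j/Q_j\). In particular
\([N]=P_0\supseteq P_1\supseteq\dots\supseteq P_m\). Define
\[
 p=\sum_{j=0}^m w_j\,\frac n{N_j}\,\ind_{P_j}.
\]
Since \(N_j\ge n\) and \(\sum_jw_j=1-(2/3)^{m+1}\), we have
\(0\le p\le1\) and \(p([N])\ge(1-\epsilon)n\).

Let \(V\) be as in the statement and nonempty, and let \(s\) be the
largest index for which \(V\) meets \(P_s\). For \(j<s\) consider
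\(V_j=\{x\in[N_j]:d_jx\in V\}\). Each \(x\in V_j\) has
\[
 r_{V_j}(x)\le r_V(d_jx)\le\epsilon^4n/64\le N_j/(4H_j^4).
\]
As \(V\) meets \(P_{j+1}\), the set \(V_j\) contains a multiple of
\(Q_j\) that is at most \(N_j/Q_j\le N_j/H_j\). Also \(H_j\mid N_j\),
so Proposition~\ref{prop:density} gives \(|V_j|/N_j\le1/3+4/H_j\).
Using \(\sum_{j<s}w_j=1-3w_s\), we obtain
\[
 \frac{p(V)}n\le\sum_{j<s}w_j\Big(\frac13+\frac4{H_j}\Big)+w_s
 =\frac13+4\sum_{j<s}\frac{w_j}{H_j}
 \le\frac13+\frac{4\epsilon}3\sum_{j\ge0}\Big(\frac89\Big)^j
 =\frac13+12\epsilon. \qedhere
\]
\end{proof}

\subsection{Sampling from the weights}

For a union bound we need a small family that nearly covers all
sum-free sets. Such families are provided by the container theorems
\cite{bms,st}. Here a direct argument in the spirit of Kleitman and
Winston \cite{kw} is enough.

\begin{lemma}\label{lem:cover}
For large \(N\) there is a family \(\mathcal V\) of at most
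\(\exp(N^{3/4})\) subsets of \([N]\), each \(N^{9/10}\)-almost
sum-free, such that every sum-free \(S\subseteq[N]\) has
\(|S\setminus V|\le\sqrt N\) for some \(V\in\mathcal V\).
\end{lemma}

\begin{proof}
Put \(\tau=N^{9/10}\), \(k=\lceil\sqrt N\rceil\) and
\(\lambda=k\tau/(2N)\). For \(F,G\subseteq[N]\) define
\[
 K(F,G)=\{x\in[N]\setminus(F+G):|(F+x)\setminus(F+G)|\le\lambda\}.
\]
The set \(K=K(F,G)\) is disjoint from \(F+G\), so
\begin{equation}\label{eq:few}
 \sum_{f\in F}r_K(f)=\sum_{x\in K}|(F+x)\cap K|\le\lambda N=k\tau/2.
\end{equation}

Let \(S\subseteq[N]\) be sum-free. Given \(F\subseteq S\), choose
\(G\subseteq S\) to maximize \(|F+G|-\lambda|G|\). Comparison with the
empty set gives \(|G|\le2N/\lambda\le4N^{3/5}\). For \(x\in S\),
comparison with \(G\cup\{x\}\) gives
\(|(F+x)\setminus(F+G)|\le\lambda\), and sum-freeness gives
\(x\notin F+G\). Hence \(S\subseteq K(F,G)\).

Begin with \(U=[N]\). As long as \(S\) has \(k\) elements \(f\) with
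\(r_U(f)>\tau\), let \(F\) consist of \(k\) such elements, choose
\(G\) as above, and replace \(U\) by \(U\cap K(F,G)\). This preserves
\(S\subseteq U\). By \eqref{eq:few} the replacement lowers
\(\sum_{f\in F}r_U(f)\) by at least \(k\tau/2\), whereas deleting one
point lowers it by at most \(2k\). Each round thus deletes at least
\(\tau/4\) points, and there are at most \(4N^{1/10}\) rounds.

For the final \(U\), let \(V=\{x\in U:r_U(x)\le\tau\}\). This set is
\(\tau\)-almost sum-free and omits at most \(k-1\le\sqrt N\) elements
of \(S\). It is determined by the sequence of pairs \((F,G)\), for
which there are \(\exp(O(N^{7/10}\log N))\) possibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from
Proposition~\ref{prop:density}]
For large \(n\), take the largest \(m\) such that \(\epsilon=(3/4)^m\)
satisfies \(16c_0/\epsilon\le(\log n)/20\). Then
\(\epsilon\asymp1/\log n\), and Lemma~\ref{lem:weights} gives \(N\)
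and \(p\) with \(n\le N\le n^{21/20}\). Take \(\mathcal V\) from
Lemma~\ref{lem:cover}. Since \(N^{9/10}\le\epsilon^4n/64\), every
\(V\in\mathcal V\) has \(p(V)\le(1/3+12\epsilon)n\).

Form a random set \(R\subseteq[N]\) by keeping each \(x\)
independently with probability \(p(x)\). Hoeffding's inequality
\cite{hoeffding} says that a sum of at most \(N\) independent indicator
variables differs from its mean by more than \(z\) with probability at
most \(2\exp(-2z^2/N)\). Apply it with \(z=\epsilon n\) to \(|R|\) and
to \(|R\cap V|\) for each \(V\in\mathcal V\). We have
\(z^2/N\ge\epsilon^2n^{19/20}\) and \(\log|\mathcal V|\le n^{4/5}\),
so some \(R\) satisfies
\[
 |R|\ge(1-2\epsilon)n,\qquad
 |R\cap V|\le(1/3+13\epsilon)n\quad(V\in\mathcal V).
\]
It follows that \(\alpha(R)\le(1/3+13\epsilon)n+\sqrt N\). By deleting
points from \(R\), or adding at most \(2\epsilon n\) points of
\([N]\), we get a set \(A\subseteq[N]\subseteq[n^2]\) of size exactly
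\(n\). Each added point raises \(\alpha\) by at most one, so
\[
 \alpha(A)\le n/3+15\epsilon n+\sqrt N=n/3+O(n/\log n). \qedhere
\]
\end{proof}

\section{Reflecting a pair of sets}\label{sec:reflect}

The first lemma is Dyson's transform \cite{dyson}, written for
differences. Its effect on representation counts goes back to Pollard
\cite{pollard}.

\begin{lemma}[Dyson's transform]\label{lem:dyson}
For finite \(X,Y\subseteq\Z\) and \(e\in\Z\), put
\[
 X'=X\cap(e-Y),\qquad Y'=Y\cup(e-X).
\]
Then \(|X'|+|Y'|=|X|+|Y|\), and \(r_{Y',X'}\le r_{Y,X}\) pointwise.
\end{lemma}

\begin{proof}
The first claim holds because \(|X'|=|Y\cap(e-X)|\). For the second,
send \((y,x)\in Y'\times X'\) to itself if \(y\in Y\), and to
\((e-x,e-y)\) otherwise. The image lies in \(Y\times X'\) in the first
case and in \(Y\times(X\setminus X')\) in the second. This is an
injection into \(Y\times X\) that preserves the difference of the
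coordinates.
\end{proof}

As in the proof of Kneser's theorem \cite{kneser}, we look for
periodicity in a pair that the transform cannot improve. To keep \(Y\)
close to the original interval, we only use reflections that nearly
exchange the two ends of \(X\). A penalty on
\(\diam X=\max X-\min X\) ensures that both ends carry many points.

\begin{lemma}[Doubling inside an interval]\label{lem:double}
Let \(H,\ell\) be positive integers and \(\sigma=\ell/(2H^2)\). Let
\(J\) be an interval with \(|J|\le H\ell\), and let \(B\subseteq J\)
have \(|B|\ge\sigma\). Suppose that \(r_B(t)<\sigma\) for some
multiple \(t\in[\ell]\) of \(Q(H)\). Then there are \(X,Y\subseteq J\)
with
\[
 |X|\ge\sigma,\qquad |Y|\ge2|B|-6\ell,\qquad
 r_{Y,X}\le r_B\ \text{pointwise}.
\]
\end{lemma}

\begin{proof}
Put \(J^+=J+[-\ell,2\ell]\). Call a pair \((X,Y)\) \emph{admissible}
if
\begin{gather}
 X\subseteq B\subseteq Y\subseteq J^+,\qquad |X|\ge\sigma,\qquad
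 r_{Y,X}\le r_B,\notag\\
 |X|+|Y|-\frac{\diam X}H\ge2|B|-\ell.\label{eq:potential}
\end{gather}
The pair \((B,B)\) is admissible. Choose an admissible pair with
\(|X|\) as small as possible. If \(|X|\le2\ell\), then
\(|Y|\ge2|B|-3\ell\) by \eqref{eq:potential}. Since
\(|J^+\setminus J|=3\ell\), the sets \(X\) and \(Y\cap J\) are then as
required. We assume \(|X|>2\ell\) and derive a contradiction.

\paragraph{A short popular difference.}
There are at least \(2\ell\) gaps between consecutive elements of
\(X\). Their sum is less than \(H\ell\), so at least \(\ell\) of them
are at most \(H\). Hence some \(q\in[H]\) has
\begin{equation}\label{eq:step}
 r_X(q)\ge\ell/H\ge\sigma.
\end{equation}
Note that \(q\) divides \(t\).

\paragraph{Exchanging the ends.}
Let \(a=\min X\) and \(b=\max X\), and put
\[
 X_-=X\cap[a,a+\ell),\qquad X_+=X\cap(b-\ell,b].
\]
Deleting either of these nonempty sets from \(X\) leaves more than
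\(\ell\ge\sigma\) points and lowers the diameter by at least \(\ell\).
By minimality the deletion must destroy \eqref{eq:potential}, so
\(|X_-|,|X_+|>\ell/H\). All sums \(x_-+x_+\) with \(x_\pm\in X_\pm\)
lie in \((a+b-\ell,a+b+\ell)\). Some \(c\) in this interval therefore
occurs as such a sum at least \((\ell/H)^2/(2\ell)=\sigma\) times, and
\begin{equation}\label{eq:mirror}
 |X\cap(c-X)|\ge\sigma.
\end{equation}

\paragraph{Sliding the mirror image.}
We claim that for \(c\le e\le c+\ell\),
\begin{equation}\label{eq:absorb}
 |Y\cap(e-X)|\ge\sigma\quad\Longrightarrow\quad e-X\subseteq Y.
\end{equation}
Indeed, \(e-X\subseteq[a-\ell,b+2\ell]\subseteq J^+\). The pair
\((X',Y')\) of Lemma~\ref{lem:dyson} has \(|X'|\ge\sigma\) by
hypothesis and \(\diam X'\le\diam X\), so it is admissible. Minimality
forces \(X'=X\), which is the claim.

Since \(X\subseteq Y\), \eqref{eq:mirror} and \eqref{eq:absorb} give
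\(c-X\subseteq Y\). Whenever \(e-X\subseteq Y\), we have by
\eqref{eq:step}
\[
 |Y\cap(e+q-X)|\ge|(e-X)\cap(e+q-X)|=r_X(q)\ge\sigma.
\]
We may therefore apply \eqref{eq:absorb} at \(c+q,c+2q,\dots,c+t\) in
turn, and we reach \(c+t-X\subseteq Y\). Now every
\(x\in X\cap(c-X)\) has \(x+t\in Y\). By \eqref{eq:mirror} this gives
\(r_B(t)\ge r_{Y,X}(t)\ge\sigma\), a contradiction.
\end{proof}

\section{Proof of the density bound}\label{sec:density}

We apply Lemma~\ref{lem:double} on the interval where the count of
\(A\) most exceeds a third of the length. Franchi, Gowers and Yip
\cite{fgy} use the corresponding maximum at density \(1/2\) in their
work on sum-free sets of reals.

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Put \(\ell=N/H\) and \(\sigma=\ell/(2H^2)\). The hypothesis on \(A\)
reads
\begin{equation}\label{eq:rare}
 r_A(a)\le\sigma/(2H)\qquad(a\in A).
\end{equation}
For an interval \(I\subseteq[N]\) let \(\Delta(I)=|A\cap I|-|I|/3\).
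Suppose for a contradiction that \(\Delta([N])>4\ell\). Choose an
interval \(J\subseteq[N]\) with \(\Delta(J)\) maximal, and put
\(B=A\cap J\).

\paragraph{Two copies of the mass.}
We have \(|B|\ge\Delta(J)>4\ell\ge\sigma\). The given multiple
\(t\in A\cap[\ell]\) of \(Q(H)\) has \(r_B(t)<\sigma\) by
\eqref{eq:rare}. Lemma~\ref{lem:double} provides \(X,Y\subseteq J\)
with \(|X|\ge\sigma\), \(r_{Y,X}\le r_A\) and
\begin{equation}\label{eq:Y}
 |Y|\ge\tfrac23|J|+2\Delta(J)-6\ell.
\end{equation}

\paragraph{The third copy.}
By \eqref{eq:rare} and the symmetry of \(r_A\), the number of pairs
\((y,x)\in Y\times X\) with \(|y-x|\in A\) is at most
\(2N\cdot\sigma/(2H)=\sigma\ell\le|X|\ell\). We can thus fix
\(x\in X\) so that
\[
 Z=\{y\in J:|y-x|\in A\}
\]
has at most \(\ell\) points in common with \(Y\). Write
\(J=[x-u,x+v]\), where \(u,v\ge0\) and \(u+v=|J|-1\). Then
\(|Z|=|A\cap[u]|+|A\cap[v]|\). The choice of \(J\) gives
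\[
 \Delta([u])=\Delta([N])-\Delta([u+1,N])\ge\Delta([N])-\Delta(J),
\]
and the same holds for \(v\). Therefore
\begin{equation}\label{eq:Z}
 |Z|\ge\tfrac13(|J|-1)+2\Delta([N])-2\Delta(J).
\end{equation}

When \eqref{eq:Y} and \eqref{eq:Z} are added, the terms in
\(\Delta(J)\) cancel. Since \(Y,Z\subseteq J\) and
\(|Y\cap Z|\le\ell\), we find
\[
 |J|+\ell\ge|Y|+|Z|\ge|J|+2\Delta([N])-6\ell-\tfrac13 .
\]
Hence \(2\Delta([N])\le7\ell+1/3<8\ell\), contrary to our assumption.
\end{proof}

\end{document}
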